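\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\n}{\mathfrak N}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A QUOTIENT FORMULA FOR THE HOLOMORPHIC EXTENSION OF CR
DISTRIBUTIONS FROM NON GENERIC CR SUBMANIFOLDS OF $\C^L$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Eisen proved that a CR distribution on a non generic CR
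submanifold $N$ of $\C^L$ extends holomorphically to a complex
transversal wedge, provided that $N$ is a graph over a hypersurface, or
that the distribution and the graphing map are both decomposable. We
give a short direct proof which needs neither hypothesis. The extension
of $f$ is the quotient $Jf/J1$, where $J$ is an explicit integral
operator, and its boundary value is found by rescaling the integral.
\end{abstract}

\section{Introduction}

\subsection{Statement of Results}

Let $N$ be a smooth ($\CC^\infty$) CR submanifold of $\C^L$ of CR
dimension $k$, let $p_0\in N$, and let $d$ be the complex dimension of
$T_{p_0}N+iT_{p_0}N$. We assume that $N$ is non generic, so that
$n=L-d\ge1$. Fix a {\bf complex transversal} vector $v$, that is, a
vector outside $T_{p_0}N+iT_{p_0}N$. There are complex affine
coordinates $(z,w)\in\C^d\times\C^n$ in which
\begin{equation}\label{coord}
p_0=0,\qquad T_0N=\C^k\times\R^{d-k}\times\{0\},\qquad
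v=(0;1,0,\dots,0).
\end{equation}
Near the origin, $N$ is then the graph $w=h(z)$ of a CR map over a
generic submanifold $\n$ of $\C^d$, and $x=\re z\in\R^d$,
$y=\im(z_1,\dots,z_k)\in\R^k$ are coordinates on $N$. Let $N_\delta$ be
the part of $N$ where $|x|<\delta$ and $|y|<\delta$. Writing vectors as
$\theta=(\xi,\eta)\in\C^d\times\C^n$, we put
\[
\Gamma=\{\theta:|\xi|<\re\eta_1\},\qquad
\Gamma_\delta=\Gamma\cap\{|\eta_1|<\delta\},\qquad
\W_\delta=N_\delta+\Gamma_\delta .
\]
The open convex cone $\Gamma$ contains $v$ and is invariant under
translation by $\Lambda=\{\xi=0,\ \re\eta_1=0\}$. Thus $\W_\delta$ is a
wedge of direction $v$. Near the origin its edge is the generic manifold
$N+\Lambda$, which contains $N$. A distribution $f$ is the
{\bf boundary value} of $F\in\OO(\W_\delta)$ if, for every
$\theta\in\Gamma$, the functions $p\mapsto F(p+\lambda\theta)$ tend to
$f$ in $\DD'(N_\delta)$ as $\lambda\to0^+$.

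\begin{theorem}\label{main}
Let $N$, $p_0$ and $v$ be as above, and let $U$ be an open neighborhood
of $p_0$ in $N$. The following hold for all small $\delta>0$.

\medskip
{\bf (A)} Every CR distribution $f$ on $U$ is, on $N_\delta$, the
boundary value of some $F\in\OO(\W_\delta)$.

\medskip
{\bf (B)} There are $F_1,\dots,F_n\in\OO(\W_\delta)$ with independent
differentials, each vanishing to order one on $N_\delta$. More
precisely, $F_\ell$ and $dF_\ell$ extend continuously to
$\W_\delta\cup N_\delta$, the form $dF_1\wedge\dots\wedge dF_n$ has no
zero on that set, and $F_\ell=0$ on $N_\delta$.
\end{theorem}

Both main theorems of Eisen's paper \cite{E1} are special cases.
Theorem 1.1.1 there is (A) for a graph over a hypersurface. Theorem
1.1.2 there is (A) and (B) under the assumption that $f$ and the
graphing map are {\bf decomposable}, meaning that they are finite sums
of boundary values from wedges in $\C^d$ with edge $\n$. That assumption
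can also be dropped from \cite[Corollary 1.1.3]{E1}:

\begin{corollary}\label{cor}
Suppose that $N$ lies in a smooth generic submanifold $\M$ of $\C^L$ of
the same CR dimension, and that $v\in T_{p_0}\M$. Then, near $p_0$,
every CR distribution on $U$ is the boundary value of a smooth CR
function on a wedge in $\M$ with edge $N$ and direction $v$. This wedge
carries $n$ smooth CR functions with independent differentials, each
vanishing to order one on $N$.
\end{corollary}

\subsection{Remarks}

The model for the proof is $N=\R^d\times\{0\}\subset\C^d\times\C$. With
a cutoff function $\chi$ and $s=d/2+2$, the extension is then $Jf/J1$,
where
\[
Jf(z,w)=\int_{\R^d}
\frac{\chi(x)f(x)\,dx}{\bigl(w+\sum_i(z_i-x_i)^2\bigr)^{s}} .
\]
In general we integrate over a totally real slice of $N$, and subtract
from $w$ a Taylor polynomial of $h$. The kernel is then a CR function of
the point of integration. This allows the slice to be moved to the point
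of $N$ that is being approached.

\medskip

Besides calculus and elementary distribution theory, the proof uses
Runge's theorem in a half plane and the existence of traces of CR
distributions, which is recalled in Section \ref{local}.

\medskip

When $h=0$, the wedge contains all points of $\n\times\{\re w_1>0\}$
near the origin. In particular it contains, near the origin, the set
$\n\times\{w\in\R^n:w_1>0\}$ reached by the construction of \cite{E1}.

\subsection{Background}

The proof in \cite{E1} first treats $h=0$, by deforming $\n$, solving a
Dirichlet problem and applying the theory of analytic vectors. It then
straightens $N$ by means of an extension of $h$. For hypersurfaces it
also uses Tumanov's theorem \cite{Tu} at minimal points and a
$\bar\partial$ correction at the others.

In \cite{E2} Eisen replaced the Dirichlet problem by a linear change of
variables that tilts the wedges of a given decomposition. This settles
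the decomposable case with $h=0$ very quickly, with smaller wedges. The
straightening step remains. It requires control of the derivatives of
the extension of $h$ up to the edge, the inversion of a map on a wedge,
and the transport of distribution boundary values through that map. To
reach the hypersurface theorem in this way one needs a decomposition
theorem as well, and in higher codimension decompositions need not exist
\cite{Tp}. The proof below has no decomposition, no straightening and no
division into cases.

For continuous CR functions, Eisen later obtained extension from an
arbitrary non generic $N$ \cite{E4}; see also \cite{E3}. The removal of
decomposability is therefore his in that case. We compare our result
with \cite{E4} at the level of statements only.

Two classical ideas are used here. The first is to integrate a negative
power of a support function over a totally real manifold, to rescale,
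and to normalize by the integral of $1$. It belongs to the theory of
peak interpolation sets; see Nagel \cite{Na} and Rudin \cite{Ru}. The
second is to pass from one totally real slice to another by Stokes'
formula. It comes from the approximation theorem of Baouendi and Treves
\cite{BT}, and we claim no priority for bringing their argument to this
problem. Our contribution is to combine the two ideas by means of a
support function that is CR in the point of integration.

\subsection{Outline of the Paper}

Section 2 states the two properties of $J$ that give part (A), then
constructs $J$ and proves them. Section 3 obtains part (B) and the
corollary from the same operator.

\section{Complex Transversal Extension by a Quotient of Integrals}

Part (A) rests on the following proposition.

\begin{proposition}\label{prop}
For small $\delta$ there are a linear map $J$ from the CR distributions
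on $U$ to $\OO(\W_\delta)$, smooth nowhere vanishing functions
$b_\theta$ on $N_\delta$ $(\theta\in\Gamma)$, and a constant $c>0$, with
the following properties.

\medskip
(i) For $\theta\in\Gamma$, we have
$\lambda^2Jf(\cdot+\lambda\theta)\to b_\theta f$ in $\DD'(N_\delta)$ as
$\lambda\to0^+$. For $f=1$ the convergence holds in
$\CC^\infty(N_\delta)$.

\medskip
(ii) $|J1(p+\theta)|\ge c|\eta_1|^{-2}$ for $p\in N_\delta$ and
$\theta\in\Gamma_\delta$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{main} (A).} By (ii), $F=Jf/J1$ is
holomorphic on $\W_\delta$. By (i), $F(\cdot+\lambda\theta)$ is the
product of a factor tending to $b_\theta f$ in $\DD'$ and a factor
tending to $1/b_\theta$ in $\CC^\infty$. Hence it tends to $f$ in
$\DD'$. $\blacksquare$

\subsection{Local Coordinates}\label{local}

Let $p(x,y)=(Z(x,y),h(x,y))$ be the point of $N$ with coordinates
$(x,y)$. By \eqref{coord}, $Z_x(0)=\Id$ and $dh(0)=0$. We work on $N_r$,
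with $r$ so small that $\overline{N_r}$ is a compact subset of $U$ on
which $D=\det Z_x$ has no zero.

The forms $dZ_1,\dots,dZ_d,dy_1,\dots,dy_k$ are a basis of the complex
$1$-forms. Let $M_1,\dots,M_d,L_1,\dots,L_k$ be the dual basis of vector
fields. These fields commute, since their brackets annihilate every
$Z_i$ and $y_j$. The $M_i$ have the same span as the $\partial_{x_i}$,
and
\[
L_j=\partial_{y_j}+\sum_i c_{ji}\,\partial_{x_i}
\]
with smooth coefficients. The bundle $T^{0,1}N$ has rank $k$ and
annihilates the $Z_i$, so it is spanned by the $L_j$. As $h=w|_N$ is CR,
it follows that {\em all the derivatives $M^\alpha h$ are CR}.

We use the following standard fact \cite[Section I.4]{Tv}: {\em a
distribution $f$ with $L_1f=\dots=L_kf=0$ is a $\CC^\infty$ function of
$y$ with values in the distributions in $x$.} (The equations express
each $\partial_y^\beta f$ through $x$-derivatives of $f$. So, for a test
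function $\psi(x)$, the derivatives of $\int f\psi\,dx$ locally have
order bounded independently of $\beta$, and Sobolev's lemma applies.)
Thus $f$ has a trace on each slice $X_y=\{p(x,y):|x|<r\}$. We write
$\int_{X_y}u\,dZ$ for $\int u(x,y)D(x,y)\,dx$, understood as a
distribution pairing.

\begin{lemma}\label{stokes}
Let $f$ be a CR distribution and $g$ a smooth CR function on $N_r$, and
let $\chi=\chi(x)\in\CC_0^\infty(\{|x|<r\})$. For $|y|<r$,
\begin{equation}\label{slide}
\int_{X_0}\chi fg\,dZ=\int_{X_y}\chi fg\,dZ
-\sum_{j=1}^k y_j\int_0^1\!\!\int_{X_{\tau y}}(L_j\chi)fg\,dZ\,d\tau .
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{stokes}.} Since $L_jZ_i$ and $L_jy_i$
are constants, the Lie derivative of $dZ\wedge dy=D\,dx\wedge dy$ along
$L_j$ is zero. Equivalently,
$D\,L_ju=\partial_{y_j}(Du)+\sum_i\partial_{x_i}(c_{ji}Du)$ for every
$u$. Taking $u=\chi fg$ and integrating in $x$ gives
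\[
\partial_{y_j}\int_{X_y}\chi fg\,dZ=\int_{X_y}(L_j\chi)fg\,dZ .
\]
Now integrate along the segment from $0$ to $y$. $\blacksquare$

\subsection{Construction of the Support Function $\Phi$}

For $P=(z,w)\in\C^L$ and $q\in N_r$, define
\begin{align*}
\sigma(P,q)&=w-\sum_{|\alpha|\le2}\frac{M^\alpha h(q)}{\alpha!}
\,(z-Z(q))^\alpha\ \in\C^n,\\
\Phi(P,q)&=\sigma_1(P,q)+\sum_{i=1}^d(z_i-Z_i(q))^2 .
\end{align*}
Both are holomorphic polynomials in $P$ whose coefficients are smooth CR
functions of $q$. Note that $\Phi$ does not involve $w_2,\dots,w_n$.

Because $M_iZ_j=\delta_{ij}$, the function $\sigma(\cdot,q)|_N$ and its
$M$-derivatives of order at most two vanish at $q$. Hence, for two
points $p=p(x,y)$ and $q=p(x',y)$ of the same slice,
\begin{equation}\label{cubic}
\sigma(p,q)=O(|x'-x|^3).
\end{equation}
Also $Z_x(0)=\Id$ and $\partial_z\Phi(0,0)=-Mh_1(0)=0$. With the
notation $Q[u]=\sum Q_{ij}u_iu_j$, Taylor's formula therefore gives
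\begin{equation}\label{phase}
\Phi(p+\theta,q)=\eta_1+a\cdot\xi+Q[x'-x],
\end{equation}
where $a=a(x,x',y,\xi)$ is a smooth vector with $a(0)=0$, and
$Q=Q(x,x',y)$ is a smooth complex symmetric matrix with $Q(0)=\Id$. We
now fix $r$ so small that
\begin{equation}\label{small}
|a|\le\tfrac12,\qquad \|Q-\Id\|\le\tfrac12
\end{equation}
for $|x|,|x'|,|y|,|\xi|\le r$.

Let $\theta\in\Gamma$ and $u\in\R^d$, and let $a,Q$ be any values
satisfying \eqref{small}. The number $\eta_1+a\cdot\xi+Q[u]$ differs
from $\eta_1+|u|^2$ by at most $\frac12\re(\eta_1+|u|^2)$. Consequently
\begin{equation}\label{lower}
\re\bigl(\eta_1+a\cdot\xi+Q[u]\bigr)>0,\qquad
\bigl|\eta_1+a\cdot\xi+Q[u]\bigr|\ge\tfrac14\bigl(|\eta_1|+|u|^2\bigr).
\end{equation}

\subsection{Construction of the Operator $J$}

Fix $\chi\in\CC_0^\infty(\{|x|<r\})$ equal to $1$ for $|x|\le r/2$. For
$x'\in\supp d\chi$, \eqref{phase} and \eqref{small} give
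$\re\Phi(0,p(x',0))\ge r^2/8$. By continuity there is
$\varepsilon\in(0,r/2)$ such that
\begin{equation}\label{far}
\re\Phi(P,p(x',y))>0\quad\text{for }x'\in\supp d\chi
\text{ and }|z|,|w_1|,|y|\le\varepsilon .
\end{equation}
Take $\delta<\varepsilon$ so small that $|z|,|w_1|<\varepsilon$ on
$\W_\delta$.

Put $s=d/2+2$. By Runge's theorem there are polynomials $G_\nu(\zeta)$
converging to the principal branch of $\zeta^{-s}$ uniformly on compact
subsets of $\{\re\zeta>0\}$. Their derivatives then converge as well.
Define
\[
Jf(P)=\lim_{\nu\to\infty}\int_{X_0}\chi f\,G_\nu(\Phi(P,\cdot))\,dZ .
\]
Each of these integrals is a holomorphic polynomial in $P$.

To see that the limit exists, let $P_0=p(x,y)+\theta$ with
$p(x,y)\in N_\delta$ and $\theta\in\Gamma_\delta$. Apply \eqref{slide}
with this $y$ and with $g=G_\nu(\Phi(P,\cdot))$, which is CR. By
\eqref{phase}, \eqref{lower} and \eqref{far}, for $P$ near $P_0$ the
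function $\Phi(P,\cdot)$ maps the supports of all the integrands on the
right of \eqref{slide} into one compact subset of $\{\re\zeta>0\}$. So
the right side converges uniformly near $P_0$. This proves that
$Jf\in\OO(\W_\delta)$ and that
\begin{equation}\label{formula}
Jf(P)=\int_{X_y}\frac{\chi f\,dZ}{\Phi(P,\cdot)^{s}}+R_f(P,y)
\qquad\text{for }P\in p(x,y)+\Gamma_\delta,
\end{equation}
where
\[
R_f(P,y)=-\sum_{j=1}^k y_j\int_0^1\!\!\int_{X_{\tau y}}
\frac{(L_j\chi)f\,dZ}{\Phi(P,\cdot)^{s}}\,d\tau .
\]
By \eqref{far}, $R_f$ is a smooth function of $(z,w_1,y)$ on the compact
set $|z|,|w_1|,|y|\le\varepsilon$. In particular, it and each of its
derivatives are bounded.

\subsection{Proof of Proposition \ref{prop}}\label{scaling}

Let $\theta\in\Gamma$. After rescaling $\lambda$ we may assume
$|\eta_1|=1$. For $0<\lambda<\delta$ put
\[
K_\lambda(x,x',y)=\lambda^2\,
\Phi\bigl(p(x,y)+\lambda\theta,\,p(x',y)\bigr)^{-s}.
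\]
Then \eqref{formula} reads
\begin{equation}\label{kernel}
\lambda^2Jf(p(x,y)+\lambda\theta)
=\int K_\lambda(x,x',y)\,(\chi Df)(x',y)\,dx'+O(\lambda^2)
\end{equation}
on $N_\delta$, and every $(x,y)$-derivative of the error is also
$O(\lambda^2)$.

Let $\psi(x,y)$ be smooth on $\overline{N_r}$ and vanish near $|x|=r$.
Put $t=\sqrt\lambda$ and substitute $x'=x+tu$. By \eqref{phase} and the
choice of $s$,
\begin{equation}\label{rescale}
\int K_\lambda(x,x',y)\psi(x',y)\,dx'
=\int_{\R^d}\frac{\psi(x+tu,y)\,du}{(\eta_1+a\cdot\xi+Q[u])^{s}},
\end{equation}
where $a=a(x,x+tu,y,t^2\xi)$ and $Q=Q(x,x+tu,y)$. By \eqref{lower},
$\eta_1+a\cdot\xi+Q[u]$ has modulus at least $\frac14(1+|u|^2)$, while
each of its $(x,y)$-derivatives is $O(1+|u|^2)$. So the integrand and
each of its $(x,y)$-derivatives are $O((1+|u|^2)^{-s})$, an integrable
bound independent of $t$ and $\theta$. As $t\to0$ they converge
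uniformly for bounded $u$. Therefore
\begin{equation}\label{lim1}
\int K_\lambda(x,x',y)\psi(x',y)\,dx'\longrightarrow
(\beta_\theta\psi)(x,y)
\end{equation}
with all $(x,y)$-derivatives, uniformly in $x$, $y$ and $\theta$. Here,
with $a$ and $Q$ evaluated at $t=0$,
\[
\beta_\theta=\int_{\R^d}\frac{du}{(\eta_1+a\cdot\xi+Q[u])^{s}}
=\frac{1}{(\eta_1+a\cdot\xi)^{2}\sqrt{\det Q}}
\int_{\R^d}\frac{du}{(1+|u|^2)^{s}} .
\]
The last equality is a linear substitution when $\eta_1+a\cdot\xi$ is
positive and $Q$ is real and positive definite. It extends by analytic
continuation to the case where their real parts are so. By
\eqref{small}, $b_\theta=D\beta_\theta$ is bounded away from zero,
uniformly in $\theta$.

If we integrate in $x$ instead and substitute $x=x'-tu$, the same bounds
give
\begin{equation}\label{lim2}
\int K_\lambda(x,x',y)\psi(x,y)\,dx\longrightarrow
(\beta_\theta\psi)(x',y)
\end{equation}
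uniformly, with all $(x',y)$-derivatives.

For $f=1$, apply \eqref{kernel} and \eqref{lim1} with $\psi=\chi D$.
Since $\chi=1$ on $N_\delta$, we find that
$\lambda^2J1(\cdot+\lambda\theta)\to b_\theta$ with all derivatives,
uniformly on $N_\delta$ and in $\theta$. Every vector of $\Gamma_\delta$
has the form $\lambda\theta$ with $|\eta_1|=1$ and $\lambda<\delta$, so
(ii) follows on decreasing $\delta$.

For general $f$ and $\varphi\in\CC_0^\infty(N_\delta)$, \eqref{kernel}
and \eqref{lim2} give
\[
\iint\lambda^2Jf(p(x,y)+\lambda\theta)\,\varphi\,dx\,dy
=\Bigl\langle f,\ \chi D\!\int K_\lambda\varphi\,dx\Bigr\rangle
+O(\lambda^2)\longrightarrow\langle f,b_\theta\varphi\rangle ,
\]
because the test functions in the bracket are supported in a fixed
compact subset of $N_r$. This proves (i). $\blacksquare$

\section{Proof of the Remaining Results and Remarks}

\subsection{Functions Vanishing to Order One on $N$}

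\noindent{\bf Proof of Theorem \ref{main} (B).} Define
\[
F_\ell(P)=\frac{J[\sigma_\ell(P,\cdot)](P)}{J1(P)},\qquad
\ell=1,\dots,n .
\]
In other words, we replace each coefficient of the polynomial
$\sigma_\ell$ by its extension from part (A). Thus
$F_\ell\in\OO(\W_\delta)$.

Fix $p=p(x,y)\in N_\delta$ and let $P=p+\theta$ vary in the open set
$p+\Gamma_\delta$. All the estimates below are uniform in $p$. Put
\[
\Delta(P,q)=\sigma_\ell(P,q)-\sigma_\ell(P,p),\qquad
B(P)=J[\Delta(P,\cdot)](P),
\]
so that $F_\ell=\sigma_\ell(\cdot,p)+B/J1$. For $q=p(x',y)$ write
$\rho=|\eta_1|+|x'-x|^2$. The function $\Delta$ does not involve $w$ and
vanishes for $q=p$. Together with \eqref{cubic}, this gives
\[
d_P\Delta=O(|x'-x|)=O(\rho^{1/2}),\qquad
\Delta=O(|x'-x|^3+|\xi||x'-x|)=O(\rho^{3/2}).
\]
Moreover $|\Phi|\ge\rho/4$, $d_P\Phi$ is bounded, and
$\int_{\R^d}\rho^{-\gamma}dx'=C_\gamma|\eta_1|^{d/2-\gamma}$ for
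$\gamma>d/2$. Insert these bounds in \eqref{formula} and in its
$P$-derivative. The remainders are bounded, since they come from the
function $1$ and the finitely many coefficients of $\sigma_\ell$. We
obtain
\[
B=O(|\eta_1|^{-1/2}),\qquad dB=O(|\eta_1|^{-3/2}),\qquad
d(J1)=O(|\eta_1|^{-3}).
\]
By Proposition \ref{prop} (ii),
\begin{equation}\label{jet}
\begin{aligned}
F_\ell(P)&=\sigma_\ell(P,p)+O(|\eta_1|^{3/2}),\\
dF_\ell(P)&=d_P\sigma_\ell(P,p)+O(|\eta_1|^{1/2}).
\end{aligned}
\end{equation}

Since $\overline\Gamma\cap T_0N=\{0\}$, for small $\delta$ the chords of
$N_\delta$ make an angle with $\Gamma$ that is bounded below. So if
$p+\theta$ tends to a point $p_1\in N_\delta$, then $\theta\to0$ and
$p\to p_1$. By \eqref{jet}, $F_\ell$ and $dF_\ell$ extend continuously
to $p_1$, with values $0$ and $d_P\sigma_\ell(p_1,p_1)$. Finally
$\partial\sigma/\partial w=\Id$, so
$(\partial F_\ell/\partial w_j)=\Id+O(\delta^{1/2})$ on
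$\W_\delta\cup N_\delta$. This matrix is invertible for small $\delta$.
$\blacksquare$

\subsection{CR Extension and Continuous Data}

\noindent{\bf Proof of Corollary \ref{cor}.} The codimension of $N$ in
$\M$ is $n$. Parametrize $\M$ near the origin by $\Psi(p,\tau)$, with
$p\in N$ and $\tau\in\R^n$, in such a way that $\Psi(p,0)=p$ and
$\partial_{\tau_1}\Psi(0,0)=v$. For $p$ near $0$, $\tau$ near
$(1,0,\dots,0)$ and small $\lambda\ge0$, we have
$\Psi(p,\lambda\tau)=p+\lambda\theta(p,\lambda,\tau)$ with $\theta$
smooth and close to $v$. For $\lambda>0$ these points form a wedge in
$\M$ that lies in $\W_\delta$. Restrict $F$ and the $F_\ell$ to it.

The bounds on the integrand of \eqref{rescale} remain valid when
$\theta$ is a smooth function of $(x,y,\lambda)$ with values in a
compact subset of $\Gamma$. So Section \ref{scaling} shows that
$F(\Psi(\cdot,\lambda\tau))\to f$ in $\DD'$ near the origin. The
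restrictions of the $dF_\ell$ remain independent, up to and including
$N$, because a complex linear form that vanishes on a tangent space of
the generic manifold $\M$ is zero. $\blacksquare$

\bigskip

\noindent{\bf Remark.} Suppose that $f$ is continuous, and let $\omega$
be its modulus of continuity on $\overline{N_r}$ in the coordinates
$(x,y)$. Applying \eqref{formula} to $f-f(p)$, and using \eqref{lower}
and Proposition \ref{prop} (ii), we get
\[
|F(p+\theta)-f(p)|\le
C\int_{\R^d}\frac{\omega(|\eta_1|^{1/2}|u|)}{(1+|u|^2)^{s}}\,du
+C|\eta_1|^2 .
\]
The right side tends to $0$ with $\eta_1$. Thus $F$ extends continuously
to $\W_\delta\cup N_\delta$ and equals $f$ on $N_\delta$. For smooth $N$
this recovers the extension theorem of \cite{E4}.

\end{document}
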